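\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}


\title[A short proof of Oberlin's projection theorem]
{A short proof of Oberlin's theorem on exceptional sets of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive D. M. Oberlin's projection theorem from an averaging identity and one
application of the Cauchy--Schwarz inequality. His theorems on unions of
$k$-planes and on the $k$-plane transform follow from the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\leq \ell<n$, and regard $x\in\bbR^{\ell(n-\ell)}$ as an
$\ell\times(n-\ell)$ matrix with transpose $T_x$. For
$p=(u,v)\in\bbR^\ell\times\bbR^{n-\ell}$ put $P_xp=u+xv$, so that
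\begin{equation}\label{relation}
\langle \xi ,P_xp\rangle=\langle(\xi,T_x\xi),p\rangle ,\qquad \xi\in\bbR^\ell .
\end{equation}
For a finite Borel measure $\nu$ on $\bbR^N$ and a real number $s$, let
\begin{equation*}
\widehat\nu(\zeta)=\int e^{-2\pi i\langle\zeta,p\rangle}\,d\nu(p),\qquad
J_s(\nu)=\int_{\bbR^N}|\widehat\nu(\zeta)|^2\,(1+|\zeta|)^{s-N}\,d\zeta .
\end{equation*}
A set has \emph{Sobolev dimension at least $s$} if it carries a Borel
probability measure $\nu$ with $J_s(\nu)<\infty$. Our subject is the main result
of Oberlin's paper \cite{O} (Theorem 1.2 there), which builds on work of Kaufman
\cite{K}, Falconer \cite{F}, and Peres and Schlag \cite{PS}:

\begin{theorem}\label{projections}
Let $\lambda$ be a nonnegative Borel measure with compact support in
$\bbR^{\ell(n-\ell)}$. Assume that there is $c>0$ such that
\begin{equation}\label{lambdahyp}
\lambda\big(\{x:|T_x\xi-\eta|\leq r\}\big)\leq c\,r^\beta
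\end{equation}
whenever $\xi\in\bbR^\ell$ is a unit vector, $\eta\in\bbR^{n-\ell}$, and $r>0$.
If the nonempty Borel set $E\subset\bbR^n$ has Hausdorff dimension at least
$\alpha$ and
\begin{equation}\label{sigmahyp}
n-\ell+\sigma-\alpha<\beta ,
\end{equation}
then the Sobolev dimension of $P_x(E)$ is at least $\sigma$ for $\lambda$-almost
every $x$.
\end{theorem}

By \eqref{relation}, the problem is to control $\widehat\mu$ on the planes
$\{(\xi,T_x\xi):\xi\in\bbR^\ell\}$ for a suitable measure $\mu$ on $E$. The proof
in \cite{O} begins with $\widehat\mu=\widehat\kappa*\widehat\mu$, where $\kappa$
is a smooth cutoff equal to $1$ on $\supp\mu$. So does Mattila's version of that
proof in \cite[\S3]{M2}, and so does the Peres--Schlag argument as presented in
\cite[\S5]{FO}. Most of the work then goes into the tails of $\widehat\kappa$.

But the theorem asks only for \emph{some} measure on $P_x(E)$. The cutoff
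therefore need not equal $1$ on $\supp\mu$; it is enough that it be positive
there. We use the Fourier transform of a small ball in the last $n-\ell$
variables. Then there are no tails, the set in \eqref{lambdahyp} appears by
itself, and no dyadic decomposition is needed. The device comes from the large
sieve (see \S4).

The two applications in \cite{O} also follow. Let $1\leq k<d$. To a point
$y=(y_0,\dots,y_k)$ of $(\bbR^{d-k})^{k+1}=\bbR^{(k+1)(d-k)}$ associate the
$k$-plane
\begin{equation*}
\pi_y=\{(x,\,y_0+x_1y_1+\dots+x_ky_k):x\in\bbR^k\}\subset\bbR^d .
\end{equation*}

\begin{theorem}\label{unions}
If the compact set $S\subset\bbR^{(k+1)(d-k)}$ has Hausdorff dimension greater
than $(k+1)(d-k)-k$, then the $d$-dimensional Lebesgue measure of
$\bigcup_{y\in S}\pi_y$ is positive.
\end{theorem}

\begin{theorem}\label{transforms}
Let $\mu$ be a nonnegative Borel measure with compact support in
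$\bbR^{(k+1)(d-k)}$ such that $\mu\big(B(y,r)\big)\leq c_2\,r^\alpha$ for all
balls, where $\alpha<(k+1)(d-k)$. Let $\epsilon>0$ and $q\in(2,\infty]$ satisfy
\begin{equation*}
\frac12-\frac1q=\frac{\gamma}{2(d-k)},\qquad
\gamma=\alpha-(k+1)(d-k)+k-\epsilon .
\end{equation*}
For $f\in C_c(\bbR^k\times\bbR^{d-k})$ put
\begin{equation*}
Tf(y)=\int_{[0,1]^k}f(x,\,y_0+x_1y_1+\dots+x_ky_k)\,dx .
\end{equation*}
Then $\|Tf\|_{L^2(\mu)}\leq C\,\|f(x,x')\|_{L^2_x(L^{q'}_{x'})}$, where
$1/q+1/q'=1$ and, for given $d$ and $k$, the constant $C$ is determined by
$c_2$, $\epsilon$, and the diameter of $\supp\mu$.
\end{theorem}

We prove the basic estimate in \S2 and the three theorems in \S3. In \S4 we
compare the argument with earlier ones. Apart from elementary Fourier analysis,
the only result we quote is Frostman's lemma.

\section{A lemma}

Given $\delta>0$, let $B=\{h\in\bbR^{n-\ell}:|h|\leq\delta\}$ and define $\psi$
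on $\bbR^\ell\times\bbR^{n-\ell}$ by
\begin{equation*}
\psi(u,v)=\frac1{|B|}\int_Be^{-2\pi i\langle h,v\rangle}\,dh
=\frac1{|B|}\int_B\cos\big(2\pi\langle h,v\rangle\big)\,dh .
\end{equation*}
Since $\cos(\pi/3)=1/2$,
\begin{equation}\label{positive}
1/2\leq\psi(p)\leq1\quad\text{if }|p|\leq 1/(6\delta).
\end{equation}
We write $P_x(\nu)$ for the image of a measure $\nu$ under $P_x$.

\begin{lemma}\label{mainlemma}
Let $\lambda$ be as in Theorem \ref{projections}, let $\sigma\in\bbR$, and put
$s=n-\ell+\sigma-\beta$. Then every finite Borel measure $\mu$ on $\bbR^n$
satisfies
\begin{equation*}
\int J_\sigma\big(P_x(\psi\mu)\big)\,d\lambda(x)\lesssim J_s(\mu),
\end{equation*}
with an implied constant independent of $\mu$.
\end{lemma}

\begin{proof}
By \eqref{relation} and the definition of $\psi$,
\begin{equation*}
\widehat{P_x(\psi\mu)}(\xi)=\widehat{\psi\mu}(\xi,T_x\xi)
=\frac1{|B|}\int_{|\eta-T_x\xi|\leq\delta}\widehat\mu(\xi,\eta)\,d\eta .
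\end{equation*}
The Cauchy--Schwarz inequality and Tonelli's theorem give
\begin{equation}\label{key}
\int\big|\widehat{P_x(\psi\mu)}(\xi)\big|^2\,d\lambda(x)\leq
\frac1{|B|}\int_{\bbR^{n-\ell}}|\widehat\mu(\xi,\eta)|^2\,w(\xi,\eta)\,d\eta ,
\end{equation}
where $w(\xi,\eta)=\lambda\big(\{x:|T_x\xi-\eta|\leq\delta\}\big)$.

By \eqref{lambdahyp}, $\lambda$ is finite and
$w(\xi,\eta)\leq c\,(\delta/|\xi|)^\beta$ for $\xi\neq0$, so
$w(\xi,\eta)\lesssim(1+|\xi|)^{-\beta}$. Since $\lambda$ has compact support,
$w(\xi,\eta)=0$ unless $|\eta|\lesssim1+|\xi|$, and in that case $1+|\xi|$ is
comparable to $1+|(\xi,\eta)|$. As $\sigma-\ell-\beta=s-n$, we obtain
\begin{equation*}
(1+|\xi|)^{\sigma-\ell}\,w(\xi,\eta)\lesssim\big(1+|(\xi,\eta)|\big)^{s-n}.
\end{equation*}
Now multiply \eqref{key} by $(1+|\xi|)^{\sigma-\ell}$ and integrate in $\xi$.
\end{proof}

\section{Proofs of the theorems}

Frostman's lemma \cite[Theorem 8.8]{M1} says that if a Borel set
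$E\subset\bbR^n$ has Hausdorff dimension greater than $a>0$, then some
probability measure $\mu$ with compact support in $E$ satisfies
\begin{equation}\label{frostman}
\mu\big(B(p,r)\big)\leq c_2\,r^a\qquad(p\in\bbR^n,\ r>0)
\end{equation}
for some $c_2$. We also use the standard energy bound: if $\mu\geq0$ has compact
support and satisfies \eqref{frostman}, then
\begin{equation}\label{energy}
J_t(g\mu)\lesssim\|g\|_{L^2(\mu)}^2\qquad(0<t<a\leq n,\ 0\leq g\in L^2(\mu)).
\end{equation}
For completeness, here is its proof. With $\nu=g\mu$, integrate the Gaussian
identity
\begin{equation*}
\int|\widehat\nu(\zeta)|^2e^{-\pi|\zeta|^2/R^2}\,d\zeta
=R^n\iint e^{-\pi R^2|p-p'|^2}\,d\nu(p)\,d\nu(p')
\end{equation*}
against $R^{t-n-1}\,dR$ on $(0,\infty)$. This gives the equality in
\begin{equation*}
J_t(\nu)\leq\int|\widehat\nu(\zeta)|^2\,|\zeta|^{t-n}\,d\zeta
=c_{n,t}\iint\frac{g(p)\,g(p')}{|p-p'|^{t}}\,d\mu(p)\,d\mu(p').
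\end{equation*}
Then \eqref{energy} follows from $2g(p)g(p')\leq g(p)^2+g(p')^2$ and
\begin{equation*}
\int\frac{d\mu(p')}{|p-p'|^t}\leq
c_2\,t\int_0^\infty\min(r,D)^a\,\frac{dr}{r^{t+1}}=\frac{c_2\,a\,D^{a-t}}{a-t},
\end{equation*}
where $D$ is the diameter of $\supp\mu$.

\medskip

\noindent{\it Proof of Theorem \ref{projections}:}
Put $s=n-\ell+\sigma-\beta$, so that \eqref{sigmahyp} reads $s<\alpha$. There is
a probability measure $\mu$ with compact support in $E$ and $J_s(\mu)<\infty$.
Indeed, if $s<0$ a point mass will do. Otherwise take $s<t<a<\alpha$, and use
Frostman's lemma, \eqref{energy} with $g=1$, and $J_s\leq J_t$.

By \eqref{positive} we can fix $\delta$ so that $\psi\geq1/2$ on $\supp\mu$. Then
$P_x(\psi\mu)$ is a positive multiple of a probability measure with compact
support in $P_x(E)$. By Lemma \ref{mainlemma},
$J_\sigma\big(P_x(\psi\mu)\big)<\infty$ for $\lambda$-almost every $x$. \qed

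\medskip

\noindent{\it Proof of Theorem \ref{unions}:}
Let $\ell=d-k$ and $n=(k+1)\ell$. Identify $x\in[0,1]^k$ with the block matrix
$(x_1I\ \cdots\ x_kI)$, where $I$ is the $\ell\times\ell$ identity, and let
$\lambda$ be Lebesgue measure on $[0,1]^k$. Then
\begin{equation*}
P_xy=y_0+x_1y_1+\dots+x_ky_k,\qquad T_x\xi=(x_1\xi,\dots,x_k\xi).
\end{equation*}
If $|\xi|=1$ and $|T_x\xi-(\eta_1,\dots,\eta_k)|\leq r$, then
$|x_i-\langle\eta_i,\xi\rangle|\leq r$ for each $i$. So \eqref{lambdahyp} holds
with $c=2^k$ and $\beta=k$.

Since the dimension of $S$ exceeds $n-k$, Theorem \ref{projections} applies with
$\sigma=\ell$. For almost every $x\in[0,1]^k$ it gives a probability measure on
$P_x(S)$ whose Fourier transform is in $L^2$. This measure has an $L^2$ density,
so $P_x(S)$ has positive Lebesgue measure. The sets $P_x(S)$ are sections of the
$\sigma$-compact set $\bigcup_{y\in S}\pi_y$, and Fubini's theorem completes the
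proof. \qed

\medskip

\noindent{\it Proof of Theorem \ref{transforms}:}
Keep $\ell$, $n$, and $\lambda$ from the last proof, and note that
$0<\gamma\leq\ell$. A translation of $\mu$ amounts to a translation of each
function $f(x,\cdot)$, which does not change the mixed norm. So we may assume
that $0\in\supp\mu$. With $\delta=1/(6D)$, where $D$ is the diameter of
$\supp\mu$, we then have $\psi\geq1/2$ on $\supp\mu$.

Let $0\leq g\in L^2(\mu)$ and $\sigma=\ell+\gamma+\epsilon/2$, so that
$s=\alpha-\epsilon/2$. Lemma \ref{mainlemma}, applied to $(g/\psi)\mu$, and
\eqref{energy} give
\begin{equation}\label{weighted}
\int_{[0,1]^k}J_\sigma\big(P_x(g\mu)\big)\,dx\lesssim
J_s\big((g/\psi)\mu\big)\lesssim\|g\|_{L^2(\mu)}^2 .
\end{equation}
As $\sigma>\ell$, the measure $P_x(g\mu)$ has a density $F_x\in L^2(\bbR^\ell)$
for almost every $x$. Since $1/q'=1/2+\gamma/(2\ell)$, the inequalities of
Hausdorff--Young and H\"older yield
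\begin{equation*}
\|F_x\|_q^2\leq\|\widehat{F_x}\|_{q'}^2\leq J_\sigma\big(P_x(g\mu)\big)
\Big(\int_{\bbR^\ell}(1+|\xi|)^{-\ell(\sigma-\ell)/\gamma}\,d\xi\Big)^{\gamma/\ell}.
\end{equation*}
The last factor is $\lesssim1$ because
$\ell(\sigma-\ell)/\gamma\geq\ell+\epsilon/2$. Hence, by H\"older's inequality
and \eqref{weighted},
\begin{equation*}
\int|Tf|\,g\,d\mu\leq\int_{[0,1]^k}\int_{\bbR^\ell}|f(x,x')|\,F_x(x')\,dx'\,dx
\lesssim\|f\|_{L^2_x(L^{q'}_{x'})}\,\|g\|_{L^2(\mu)} .
\end{equation*}
Take $g=|Tf|$. The constants involve $\mu$ only through $c_2$ and $D$, and they
are uniform in $\alpha$ because $s$ stays in the compact subinterval
$[1,n-\epsilon/2]$ of $(0,n)$. \qed

\section{Comments}

\noindent(i) The proof of Theorem \ref{projections} in \cite{O} restricts $\xi$
to a dyadic annulus and divides the decay of $\widehat\kappa$ among three
factors. It integrates one factor against $\lambda$ by using \eqref{lambdahyp}
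over a range of radii, and integrates the second in $\xi$. It then treats near
frequencies by duality with another cutoff, treats far frequencies with the
third factor, and sums over the annuli. The version in \cite{M2} has the same
steps, with the bound for near frequencies quoted. Here the energy bound
\eqref{energy} takes the place of the duality argument, and the single inequality
\eqref{key} takes the place of the rest. In it the variable $\xi$ is never
smoothed, and \eqref{lambdahyp} is used at just one radius for each $\xi$.

\medskip

\noindent(ii) The factor $\psi$ costs nothing, even if one wants a conclusion
about a given measure. Suppose that $\mu\geq0$ has compact support and satisfies
\eqref{frostman} with $0<a\leq n$, and that $n-\ell+\sigma-\beta<a$. Dividing by
$\psi$ first, as in \eqref{weighted}, we get
\begin{equation*}
\int J_\sigma\big(P_x(\mu)\big)\,d\lambda(x)<\infty .
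\end{equation*}
This is the estimate from which Theorem \ref{projections} is deduced in \cite{O}.

\medskip

\noindent(iii) The three theorems are Oberlin's, as are the choice of $\lambda$
in the proof of Theorem \ref{unions} and the use of duality in the proof of
Theorem \ref{transforms}. The restriction $q\in(2,\infty]$ is tacit in \cite{O}.
Bounding the average energy of the projections by an energy of $\mu$, through a
convolution and Cauchy--Schwarz, is the strategy of \cite{F} and \cite{PS}.

\medskip

\noindent(iv) Averaging over a short interval whose Fourier transform is bounded
below on the relevant set is a classical idea in the theory of the large sieve;
see Gallagher \cite{G} and Donoho and Logan \cite{DL}. Cutoffs with compactly
supported Fourier transform are also routine in restriction theory. What this
note adds is the observation that such an average, taken in $\eta$ alone and
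absorbed into the measure on $E$, reduces Theorem \ref{projections} to
\eqref{key}.

\end{document}
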